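\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\begin{center}
\Large\textbf{Non-Hermitian Dirac-Pauli Hamiltonians in Arbitrary Magnetic and Constant Electromagnetic Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Dirac-Pauli Hamiltonian with mass $m_1+\gamma_5m_2$, charge $e$ and anomalous magnetic moment $\mu$, previously solved in a uniform magnetic field. In any smooth static magnetic field its spectrum is expressed exactly through that of its Hermitian part, and an optimal metric is constructed. The spectrum is real if $|\mu|\sup|\bB|\le m_1-m_2$, and this bound is sharp for $e\mu\ge0$. For a neutral fermion in an arbitrary constant field the spectrum is real if and only if $\bE\cdot\bB=0$ and $0\le \bB^2-\bE^2\le(m_1-m_2)^2/\mu^2$. For a charged fermion in a constant field with $\bE\cdot\bB\ne0$ the spectrum is always real, but no bounded metric exists: the evolution operator grows exactly as $|t|^{\kappa}$, with $\kappa=2m_2|\mu/e|$ independent of the field.
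\end{abstract}

{\em PACS numbers: 02.30.Jr, 03.65.-w, 03.65.Ge, 03.65.Pm}

\section{Introduction}

Since the work of Bender and Boettcher \cite{BB}, many non-Hermitian ${\cal PT}$-symmetric Hamiltonians with real spectra have been found. A quantum-mechanical interpretation also requires a positive metric, and a real spectrum does not guarantee a bounded metric with bounded inverse \cite{SK}. Both questions must therefore be asked of each model.

A basic relativistic model is the Dirac equation with mass $m_1+\gamma_5m_2$, studied by Bender, Jones and Rivers \cite{BJR} and later in \cite{AB}. With minimal coupling, a chiral transformation turns it into the Hermitian theory with mass $m=\sqrt{m_1^2-m_2^2}$. Castro \cite{Cas} recently examined the consequences of this equivalence for electromagnetic observables. The equivalence fails when the fermion has an anomalous magnetic moment (AMM).

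The Hermitian problem with an AMM in a uniform magnetic field was solved by Ternov, Bagrov and Zhukovskii \cite{TBZ}, and further Hermitian solutions are collected in \cite{BG}. Rodionov \cite{R1,R2} extended the uniform-field solution to the $\gamma_5$-mass and obtained the energies
\be\label{Rod}
\omega^2=p_3^2-m_2^2+\Big(\sqrt{m_1^2+2n|eB|}\pm|\mu B|\Big)^2 .
\ee
He observed that they become complex in a strong enough field, and proposed this as a test of theories with a maximal mass. The later treatments known to us \cite{R3,RK} also use a uniform magnetic field and no electric field.

Here we remove both restrictions. After fixing the model (Section 2), we extend (\ref{Rod}) to every smooth static magnetic field, with an explicit metric and a sharp field bound (Section 3). The algebra used there is the supersymmetry of Dirac operators \cite[Ch.~5]{Th}; anticommuting anti-Hermitian terms also underlie the models of \cite{JR}. We then extend (\ref{Rod}) to collinear electric and magnetic fields, and decide the reality of the spectrum of a neutral fermion in all constant fields (Section 4). For a charged fermion we find a new regime, with a real spectrum and a universal power growth of the evolution (Section 5).

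\section{Modified model with $\gamma_5$-mass in an external electromagnetic field}

We put $\hbar=c=1$ and assume $0<m_2<m_1$ and $\mu\ne0$. The equation of \cite{R1} is
\be\label{DP}
\Big(\gamma^\nu P_\nu-m_1-\gamma_5m_2-\frac{\mu}{2}\sigma^{\nu\lambda}F_{\nu\lambda}\Big)\psi=0,
\qquad P_\nu=i\partial_\nu-eA_\nu .
\ee
For a charged particle with anomaly $a$ we have $\mu=ae/2m$. Equation (\ref{DP}) is covariant under proper orthochronous Lorentz transformations.

Let $\rho_j$ and $\sigma_j$ be two commuting sets of Pauli matrices, with $\alpha_j=\rho_1\sigma_j$, $\beta=\rho_3$ and $\gamma_5=-\rho_1$. Write $\mathbf b=\mu\bB$ and $\mathbf f=\mu\bE$. The Hamiltonian in $L^2(\mathbb R^3,\mathbb C^4)$ is
\be\label{H}
H=h-im_2\rho_2,\qquad
h=\rho_1\bs\cdot\bP+eA_0+\rho_3(m_1-\bs\cdot\mathbf b)-\rho_2\,\bs\cdot\mathbf f .
\ee
For smooth static potentials, with no condition at infinity, $h$ is essentially self-adjoint on $C_0^\infty$ \cite[Sec.~4.3]{Th}. Hence $H$ generates a group on the domain of $h$, and $\|e^{-itH}\|\le e^{m_2|t|}$.

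By a \emph{metric} we mean a bounded positive operator $\eta$, with bounded inverse, such that $\eta^{1/2}H\eta^{-1/2}$ is self-adjoint. Every metric satisfies
\be\label{cond}
\sup_t\|e^{-itH}\|\le\|\eta^{1/2}\|\,\|\eta^{-1/2}\| .
\ee

The chiral transformation $e^{\theta\gamma_5/2}$ with $\tanh\theta=m_2/m_1$ reduces the mass term to $m$, but multiplies the Pauli term by $(m_1-\gamma_5m_2)/m$. The particle thus acquires an \emph{imaginary electric dipole moment} of modulus $|\mu|m_2/m$. This is why magnetic and electric fields act so differently below.

\section{Exact spectrum in an arbitrary static magnetic field}

Let $A_0=0$ and let $\mathbf A(\mathbf x)$ be any smooth function. No symmetry of the field is assumed. Every term of $h$ now anticommutes with $\rho_2$, so $h\rho_2=-\rho_2h$ on $C_0^\infty$ and hence on the domain of $h$. Put
\[
\delta=\operatorname{dist}(0,\spec h).
\]
Let ${\cal K}$ be the spectral subspace of $h$ for $(0,\infty)$, and let $\Lambda$ be the restriction of $h$ to it. The matrix $\rho_2$ maps ${\cal K}$ onto the negative spectral subspace. Therefore $(u,v)\mapsto u+\rho_2v$ is a unitary map of ${\cal K}\oplus{\cal K}$ onto $(\ker h)^\perp$. With Pauli matrices $\tau_j$ acting on the two copies, $H$ becomes $G(\Lambda)$, where
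\be\label{G}
G(\lambda)=\lambda\tau_3-im_2\tau_1,\qquad G(\lambda)^2=\lambda^2-m_2^2 .
\ee
On $\ker h$ we have $H=-im_2\rho_2$.

If $\omega^2+m_2^2\notin\spec\Lambda^2$, then $(G(\Lambda)+\omega)(\Lambda^2-m_2^2-\omega^2)^{-1}$ is a bounded inverse of $G(\Lambda)-\omega$. If $\omega^2+m_2^2=\lambda^2$ with $\lambda\in\spec\Lambda$, then $\omega$ is an eigenvalue of the traceless matrix $G(\lambda)$. Its eigenvector, multiplied by approximate eigenvectors of $\Lambda$, shows that $\omega\in\spec H$. This determines the spectrum.

For $\lambda>m_2$ put $\Omega=\sqrt{\lambda^2-m_2^2}$ and $\tanh\vartheta=m_2/\lambda$. Then
\[
G=\Omega\tau_3e^{\vartheta\tau_2},\qquad
e^{\vartheta\tau_2/2}Ge^{-\vartheta\tau_2/2}=\Omega\tau_3,\qquad
\frac{e^{\vartheta\tau_2}}{\cosh\vartheta}=1+\frac{m_2}{\lambda}\tau_2 .
\]
The last matrix represents $1-im_2h^{-1}\rho_2$ and has eigenvalues $1\pm m_2/\lambda$.

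Finally, for $\lambda\ge m_2$ the matrix $e^{-itG}=\cos\Omega t-iG\,\Omega^{-1}\sin\Omega t$ has determinant $1$. Its squared Hilbert-Schmidt norm is $2+4x^2$, with $x=m_2|\Omega^{-1}\sin\Omega t|$. Its operator norm is therefore $x+\sqrt{1+x^2}$. Taking the supremum over $\lambda\in\spec\Lambda$, we have proved the following.

\begin{result}\label{r1}
In any smooth static magnetic field the spectrum of $H$ consists of the numbers
\be\label{map}
\omega=\pm\sqrt{\lambda^2-m_2^2},\qquad\lambda\in\spec h ,
\ee
except that one of the two values belonging to $\lambda=0$ may be absent. It is real if and only if $\delta\ge m_2$. If $\delta>m_2$, then $\eta=1-im_2h^{-1}\rho_2$ is a metric,
\[
\eta^{1/2}H\eta^{-1/2}=h\sqrt{1-m_2^2h^{-2}},
\]
and both sides of (\ref{cond}) equal $\sqrt{(\delta+m_2)/(\delta-m_2)}$, so this metric is optimal. If $\delta=m_2$, then $\|e^{-itH}\|=m_2|t|+\sqrt{1+m_2^2t^2}$ and there is no metric.
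\end{result}

It remains to estimate $\delta$ in terms of the field. The operator $\rho_3\rho_1\bs\cdot\bP$ is antisymmetric, so for $\psi\in C_0^\infty$
\[
\operatorname{Re}\langle\rho_3\psi,h\psi\rangle=\langle\psi,(m_1-\bs\cdot\mathbf b)\psi\rangle .
\]
By the Cauchy-Schwarz inequality, $\delta\ge m_1-|\mu|\sup|\bB|$.

For an opposite estimate let $e\mu\ge0$, and let the field equal a constant $(0,0,B)$, $B>0$, in the ball $r<R$. After a gauge transformation, $\mathbf A=B(-y,x,0)/2$ in this ball. Put
\be\label{phi}
\varphi=e^{-|eB|(x^2+y^2)/4},
\ee
and take a constant unit spinor $\xi$ with $\rho_3\xi=\xi$ and $\sigma_3\xi=(\sgn\mu)\xi$. Then $\bs\cdot\bP(\varphi\xi)=0$ in the ball. Let $\chi=r^{-1}\sin(\pi r/R)$ in the ball and $\chi=0$ outside. We have
\[
h(\chi\varphi\xi)=-i\varphi\,\rho_1(\bs\cdot\nabla\chi)\xi+(m_1-|\mu B|)\chi\varphi\xi .
\]
The two terms are orthogonal, because they belong to different eigenvalues of $\rho_3$. Integration by parts gives
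\[
\int\varphi^2|\nabla\chi|^2=\frac{\pi^2}{R^2}\int\varphi^2\chi^2-\int\chi\,\nabla\chi\cdot\nabla\varphi^2 .
\]
The last integral is nonnegative, since $\chi\ge0$ is radial and both $\chi$ and $\varphi$ are nonincreasing along rays. Hence $\delta^2\le(m_1-|\mu B|)^2+\pi^2/R^2$, and Result \ref{r1} gives the following.

\begin{result}\label{r2}
The spectrum is real in every smooth static magnetic field with
\be\label{thr}
|\mu|\sup|\bB|\le m_1-m_2 ,
\ee
and a metric exists if the inequality is strict. If $e\mu\ge0$ and the field is uniform, of strength $B$, in a ball of radius $R$ with
\be\label{ball}
(m_1-|\mu B|)^2+\pi^2/R^2<m_2^2 ,
\ee
then the spectrum is not real, whatever the field outside the ball. In particular, (\ref{thr}) is sharp for neutral fermions and for fermions with a positive anomaly.
\end{result}

\section{Exact solutions in constant electric and magnetic fields}

Let first $\bE=(0,0,E)$ and $\bB=(0,0,B)$, and put $b=\mu B$, $f=\mu E$. Then $H=\alpha_3P_3+eA_0+K$, where
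\be\label{K}
K=\rho_1D+\rho_3(m_1-b\sigma_3)-\rho_2(f\sigma_3+im_2),\qquad D=\sigma_1P_1+\sigma_2P_2 .
\ee
The operator $K$ anticommutes with $\alpha_3$, so $K^2$ plays the part of the squared transverse mass.

Since $D\sigma_3=-\sigma_3D$, the transverse problem splits into four-dimensional blocks on which $D^2=q^2$. Here $q^2=p_1^2+p_2^2$ if $eB=0$, and $q^2=2n|eB|$ with $n\ge1$ otherwise. Squaring (\ref{K}) gives $K^2=m^2+q^2+b^2+f^2+2Z$, where
\[
Z=-(m_1b-im_2f)\sigma_3+i(b\rho_2-f\rho_3)D\sigma_3 .
\]
The two terms of $Z$ are traceless and anticommute, and $(iD\sigma_3)^2=q^2$. Thus $K^2$ has the two double eigenvalues
\be\label{w}
w_\pm(q)=m^2+q^2+b^2+f^2\pm2\sqrt{(m_1b-im_2f)^2+(b^2+f^2)q^2}\, .
\ee
For $eB\ne0$ there are also two-dimensional blocks with $n=0$. On them $D=0$, $\sigma_3=s=\sgn(eB)$, and $K^2$ equals
\be\label{w0}
w_0=(m_1-sb)^2+(sf+im_2)^2 .
\ee
At $q=0$ the two values (\ref{w}) are given by (\ref{w0}) with $s=\pm1$.

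If $eE=0$, then $p_3$ is conserved. As $K$ is off-diagonal in an eigenbasis of $\alpha_3$, the \emph{exact energies} are
\be\label{om}
\omega=\pm\sqrt{p_3^2+w},
\ee
where $w$ runs through the values just found. For $E=0$ this is (\ref{Rod}), with only one spin state at $n=0$.

The uniform magnetic field can now be described at all strengths. For $f=0$ we have $w_+>0$ and $w_+w_-=(m^2+q^2-b^2)^2-4m_2^2b^2$. For a charged fermion the spectrum therefore fails to be real exactly when
\be\label{win}
\Big|\frac{b^2-m^2}{2|b|}-n\Big|\frac e\mu\Big|\,\Big|<m_2
\ee
for some integer $n$, with $n\ge0$ if $e\mu>0$ and $n\ge1$ if $e\mu<0$. The first fraction increases from $-\infty$ to $\infty$ with $|B|$. In this variable the intervals (\ref{win}) have length $2m_2$ and spacing $2m_2/\kappa$, where
\be\label{kappa}
\kappa=2m_2|\mu/e| .
\ee
Thus \emph{for $\kappa<1$ the real spectrum is restored in infinitely many intervals of $|B|$, and for $\kappa>1$ it is never restored.}

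Now let $e=0$ and let $\bE$, $\bB$ be arbitrary constant vectors. Then $H$ is multiplication by a matrix $H(\mathbf p)$. Its resolvent at fixed $\omega$ tends to zero as $|\mathbf p|\to\infty$, so $\spec H$ is the union of the spectra of these matrices.

Their reality does not depend on the Lorentz frame. We use G{\aa}rding's argument for hyperbolic polynomials \cite{Ga}. Let $\Delta(k)$ be the determinant of the matrix in (\ref{DP}) at four-momentum $k$. The spectrum is real in the frame with time direction $N$ exactly when, for every real $k$, all roots $\zeta$ of $\Delta(k+\zeta N)$ are real. Assume this, take another future timelike vector $N'$, and put $N_s=(1-s)N+sN'$ for $0\le s\le1$. For real $k$ and $y>0$ the quartic
\[
\zeta\mapsto\Delta(k+iyN+\zeta N_s)
\]
has leading coefficient $(N_s\cdot N_s)^2\ne0$. It has no real root, because $k+\zeta N_s$ is real for real $\zeta$. At $s=0$ its roots have imaginary part $-y$. By continuity they are still in the lower half-plane at $s=1$. Letting $y\to0$ shows that the roots of $\Delta(k+\zeta N')$ have $\operatorname{Im}\zeta\le0$. Negative $y$ gives the opposite inequality, so they are real.

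Unless both invariants $\bE\cdot\bB$ and $\bB^2-\bE^2$ vanish, there is a frame in which the fields are collinear \cite[\S25]{LL}. If $E\ne0$ in that frame, then $\operatorname{Im}w_\pm(0)\ne0$ by (\ref{w0}), and the spectrum is not real. The case $E=0$ occurs exactly when $\bE\cdot\bB=0$ and $\bB^2>\bE^2$. Then
\[
w_-=\Big(\sqrt{m_1^2+q^2}-|b|\Big)^2-m_2^2,\qquad b^2=\mu^2(\bB^2-\bE^2),
\]
and $w_-\ge0$ for all $q$ exactly when $|b|\le m_1-m_2$. A field with both invariants zero is a limit of fields satisfying this condition, and eigenvalues are continuous, so its spectrum is real. We have proved:

\begin{result}\label{r3}
For a neutral fermion in an arbitrary constant electromagnetic field the spectrum is real if and only if
\be\label{neutral}
\bE\cdot\bB=0\qquad\mbox{and}\qquad0\le\bB^2-\bE^2\le(m_1-m_2)^2/\mu^2 .
\ee
\end{result}

\section{Real spectrum and power growth for charged fermions}

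An electric field accelerates a charged particle, and time dilation then weakens the effect of the imaginary dipole moment. The exact outcome is governed by the same number (\ref{kappa}). We write $X\asymp Y$ if $X/Y$ lies between two positive constants. Constants may depend on the masses, couplings and fields.

\begin{result}\label{r4}
Let $e\ne0$, and let the constant field satisfy either $\bE\cdot\bB\ne0$, or $\bB=0$ and $\bE\ne0$. Then $\spec H=\mathbb R$, and
\be\label{power}
\|e^{-itH}\|\asymp(1+|t|)^{\kappa},\qquad t\in\mathbb R .
\ee
Consequently no metric exists. The upper bound in (\ref{power}) and the equality $\spec H=\mathbb R$ also hold in crossed fields with $|\bE|>|\bB|$.
\end{result}

In all these cases a boost perpendicular to the fields makes them collinear, with $E\ne0$ \cite[\S25]{LL}. We work in that frame, with the boost along $x$ and with $\varepsilon=eE>0$. The planes of constant laboratory time are
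\[
\Sigma_\tau=\{t=\tau+vx\},\qquad |v|<1,
\]
and the laboratory time is $\tau/\sqrt{1-v^2}$. Since $\bar\psi\gamma^\nu\psi$ is a four-vector, the squared laboratory norm is
\be\label{flux}
\int_{\Sigma_\tau}\psi^\dagger(1-v\alpha_1)\psi\,dx\,dy\,dz .
\ee
Choose the gauge $A_0=0$, $A_z=-Et$, and take the Fourier transform in $z$. For each value $p$ of the conjugate momentum, with $k=p+\varepsilon t$, the equation is
\be\label{red}
(\partial_t+\alpha_1\partial_x+\alpha_2\partial_y)\psi=-iL\psi,
\ee
\[
L=k\alpha_3-e(\alpha_1A_x+\alpha_2A_y)+\rho_3(m_1-b\sigma_3)-f\rho_2\sigma_3-im_2\rho_2 .
\]
This is a symmetric hyperbolic system with propagation speed at most $1$.

\emph{Upper bound.} It suffices to take smooth data of compact support in $x,y$ and to obtain constants independent of $p$. We construct a positive current that is almost conserved. The matrix $Y=\rho_3\sigma_3$ commutes with $\alpha_1,\alpha_2,\rho_3$ and $\rho_3\sigma_3$. It anticommutes with $\alpha_3$, $\rho_2\sigma_3$ and $\rho_2$. Put
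\[
g(k)=\frac{k}{k^2+m_2^2},\qquad Q=1+m_2g(k)Y,\qquad\tfrac12\le Q\le\tfrac32,
\]
and define
\[
J=(\psi^\dagger Q\psi,\ \psi^\dagger\alpha_1Q\psi,\ \psi^\dagger\alpha_2Q\psi).
\]
We have $L^\dagger-L=2im_2\rho_2$ and $L^\dagger Y-YL=-2i(k\rho_2+f\rho_1)$. Equation (\ref{red}) then gives
\begin{align}
\partial_\nu J^\nu&=\psi^\dagger\big[i(L^\dagger Q-QL)+\partial_tQ\big]\psi\nonumber\\
&=\psi^\dagger\big[2m_2fg\rho_1-2m_2(1-kg)\rho_2+\varepsilon m_2g'Y\big]\psi .\label{div}
\end{align}
The functions $1-kg$, $g'$ and $g^2$ are $O((k^2+m_2^2)^{-1})$. Also $\psi^\dagger\psi\le(1+2m_2|g|)J^0$ and $2m_2|f|=\kappa\varepsilon$. Therefore
\[
|\partial_\nu J^\nu|\le\varepsilon\,r(k)J^0,\qquad r(k)=\frac{\kappa}{m_2+|k|}+\frac{C}{m_2^2+k^2}.
\]
Let $W(k)=\exp(-\int_0^kr)$. Then $\partial_\nu(WJ^\nu)\le0$, so the flux of $WJ$ through $\Sigma_\tau$ does not increase with $\tau$. As $Q$ commutes with $\alpha_1$, the flux density $J^0-vJ^1$ lies between $\frac12$ and $\frac32$ times the integrand of (\ref{flux}).

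Fix $T\ge1$. By a partition of unity in $x$, split the data on $\Sigma_0$ into pieces supported in intervals of length $2T$, with bounded overlap. Between $\Sigma_0$ and $\Sigma_T$ each support widens by at most $T/(1-|v|)$ on either side. The overlap on $\Sigma_T$ is therefore bounded independently of $T$. On each piece $k$ ranges over an interval of length at most $CT$. The integral of $r$ over any such interval is at most $2\kappa\ln T+C$, so $W$ varies there by a factor at most $CT^{2\kappa}$.

The squared norm of each piece thus grows by at most $CT^{2\kappa}$. Summing over the pieces and integrating over $p$ proves the upper bound. For negative times we use $1/W$ in place of $W$.

\emph{Lower bound.} On a block with $D=0$ and $\sigma_3=s$, in an eigenbasis of $\alpha_3$ and for $p=0$, the equation is
\be\label{LZ}
i\dot u=\begin{pmatrix}\varepsilon t&c_1\\c_2&-\varepsilon t\end{pmatrix}u,\qquad
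c_1c_2=w_0,\qquad|\operatorname{Im}w_0|=\kappa\varepsilon .
\ee
This is a non-Hermitian Landau-Zener problem, whose solution by parabolic cylinder functions is known \cite{LG,SW}. The substitution $u\to(\bar u_2,-\bar u_1)$ preserves the norm and conjugates $w_0$, so we may assume $\operatorname{Im}w_0>0$. Put $c=\sqrt{2\varepsilon}\,e^{-i\pi/4}$ and $\nu=iw_0/2\varepsilon$, so that $\operatorname{Re}\nu=-\kappa/2$. The relations
\[
D_{\nu-1}'=\tfrac z2D_{\nu-1}-D_\nu,\qquad D_\nu'=-\tfrac z2D_\nu+\nu D_{\nu-1}
\]
show that (\ref{LZ}) has the solution
\[
u_1=D_{\nu-1}(-ct),\qquad u_2=\frac{ic}{c_1}D_\nu(-ct).
\]
For large $|z|$ we have \cite[\S\S16.5, 16.52]{WW}
\begin{align*}
D_\nu(z)&\sim z^\nu e^{-z^2/4},&&\arg z=-\pi/4,\\
D_\nu(z)&\sim z^\nu e^{-z^2/4}-\frac{\sqrt{2\pi}\,e^{i\pi\nu}}{\Gamma(-\nu)}z^{-\nu-1}e^{z^2/4},&&\arg z=3\pi/4,
\end{align*}
each term with relative error $O(z^{-2})$. On both rays $|e^{z^2/4}|=1$. Moreover $1/\Gamma(1-\nu)\ne0$, because $\operatorname{Re}(1-\nu)>0$. Since $u$ never vanishes,
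\be\label{u}
|u(t)|\asymp(1+|t|)^{-\kappa/2}\quad(t\le0),\qquad
|u(t)|\asymp(1+t)^{\kappa/2}\quad(t\ge0).
\ee
The solution $(u_1(-t),-u_2(-t))$ has the reversed behaviour and serves for negative times.

If $\bE\cdot\bB\ne0$, then $B\ne0$ in the collinear frame. With $\varphi$ from (\ref{phi}), the function $\varphi(x,y)\,u(t+p/\varepsilon)$ solves (\ref{red}) exactly. It has a definite value of $\sigma_3$, so $\psi^\dagger\alpha_1\psi=0$. Superpose these solutions with a smooth amplitude supported in $0<p<1$. By (\ref{u}), the ratio $|u(t+t')|/|u(t)|$ and its reciprocal are at most $C(1+|t'|)^\kappa$. Because $\varphi$ is Gaussian, the integral (\ref{flux}) is then $\asymp|u(\tau)|^2$. Between $\Sigma_{-T/2}$ and $\Sigma_{T/2}$ the norm grows by a factor $\asymp T^\kappa$, as required.

If $\bB=0$, we take $v=0$ and also transform in $x$ and $y$. The evolution is multiplication by a matrix that depends continuously on the momentum, so its norm is the supremum of the matrix norms. At $p_1=p_2=0$, formula (\ref{u}) again gives the lower bound.

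\emph{The spectrum.} By the polynomial upper bound, the Laplace transforms of $e^{\mp itH}$ converge in the open half-planes and give the resolvent there. Hence $\spec H\subset\mathbb R$.

The spectrum is not empty. Indeed, let $\int\phi=1$, with $\hat\phi\in C_0^\infty$. The operator $\int j\phi(jt)e^{-itH}dt$ is an integral, over a bounded interval, of the jump of the resolvent across the real axis. It would vanish if the spectrum were empty, yet it tends strongly to $1$ as $j\to\infty$.

Finally, a translation along $\bE$ combined with a gauge transformation adds an arbitrary real constant to $H$. So $\spec H=\mathbb R$. A metric is excluded by (\ref{cond}) and (\ref{power}), and Result \ref{r4} is proved.

\section{Conclusions}

Let us apply these results to the model of \cite{R1}, with maximal mass $M=m_1^2/2m_2\gg m$. Its ordinary particles have $m_2\simeq m^2/2M$, and its exotic particles have $m_1\simeq m_2\simeq2M$. The threshold (\ref{thr}) becomes
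\[
B_c\simeq\frac m{|\mu|}\quad\mbox{(ordinary)},\qquad
B_c\simeq\frac{m^2}{4M|\mu|}\quad\mbox{(exotic)}.
\]
Take the values used in \cite{R1} for a neutrino: $m=1$ eV, $M=10^{19}$ GeV and $|\mu|=3\cdot10^{-19}\mu_B$, where $\mu_B$ is the Bohr magneton. The exotic threshold is then about $1.4\cdot10^{-2}$ Gauss. The estimate $10^4$ Gauss in \cite{R1} is larger by the factor $m_e/m$, because $\mu_B$ times the critical field of electrodynamics is $m_e/2$, not $m/2$. By (\ref{ball}), a field $2B_c$ in a ball of radius one micron already produces complex energies. By (\ref{neutral}), a constant electric field along $\bB$ produces them with no threshold at all, on both branches.

For a charged fermion $\kappa=|a|m_2/m$. With the mass and anomaly of the electron, $\kappa\simeq3\cdot10^{-26}$ on the ordinary branch and $\kappa\simeq4.5\cdot10^{19}$ on the exotic one. The growth (\ref{power}) is negligible in the first case and enormous in the second, although the spectrum is real in both. In an electric field, therefore, real energies are not a sufficient test of the consistency of the model.

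All statements concern the one-particle equation in a prescribed field. We have not treated inhomogeneous electric fields. For charged fermions in crossed fields we have obtained only the last statement of Result \ref{r4}.

\end{document}
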